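\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\dphr}{d_{\mathrm{Phrag}}}

\title{Proportionality Degree of Phragm\'{e}n's Sequential Rule:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider committee elections with approval ballots. Skowron proved that the proportionality degree of Phragm\'{e}n's Sequential Rule is at least $\frac{\ell-1}{2}$. His proof recasts the rule as a process in continuous time and follows a quadratic potential function. We give a shorter proof that works directly with the definition of the rule: it records one linear inequality each time a member of a cohesive group gains a representative, and adds these inequalities up. The same inequalities also determine the proportionality degree exactly. It is the inverse of a classical renewal function, and it equals $\frac{\ell}{2}-\frac13+o(1)$.
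\end{abstract}

\section{Introduction}

In an approval-based committee election each of $n$ voters marks the candidates she supports, and a rule has to fill $k$ seats. A group of $\ell\cdot\frac nk$ voters with similar ballots has a natural claim to $\ell$ of these seats. The \emph{proportionality degree} measures how much of this claim a rule honors in the worst case.

\begin{example}\label{ex:club}
A club with 240 members elects a board of 12. Some 100 members have five candidates in common on their ballots, and each of them may approve other candidates too. This group is worth $\ell=5$ seats. A proportionality degree of $\frac{\ell-1}{2}$ promises that its members approve, on average, at least two members of the board, however the rest of the club votes.
\end{example}

Skowron~\cite[Theorem~2]{Sko21} showed that Phragm\'{e}n's Sequential Rule keeps this promise. His argument first replaces the rule by an equivalent process in which voters earn and spend money. It then tracks the variance of the balances within the group, computes the effect of a single payment on this variance, and separates large payments from small ones in order to bound the average payment.

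We prove the same theorem without any of these steps. For a group of $s$ voters, we note the current maximum load each time one of them gains a representative. Every number on the resulting list exceeds the mean of the preceding $s$ numbers by at most $\frac1s$. When these inequalities are added, the sum telescopes and the theorem follows. The proof, in Section~\ref{sec:main}, relies on no outside result.

Nothing essential is lost in these inequalities. In Section~\ref{sec:exact}, which is not needed for the short proof, we use them to close the gap between the lower bound $\frac{\ell-1}{2}$ and the upper bound $\frac\ell2$ of~\cite{Sko21}.

\section{The Model}

An election has a set $N$ of $n$ voters and a set $C$ of candidates. Voter $i$ approves the set $A(i)\subseteq C$, and $N(c)$ is the set of voters who approve $c$. A committee is a set $W\subseteq C$ of size $k$, and the members of $W\cap A(i)$ are the \emph{representatives} of voter $i$. We assume that at least $k$ candidates have a supporter, so that the rule below is well defined.

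\subsection{Phragm\'{e}n's Sequential Rule}

The rule runs for $k$ rounds. We write $x_i(r)$ for the \emph{load} of voter $i$ after round $r$, starting from $x_i(0)=0$, and we set
\[
M_r=\max_{i\in N}x_i(r), \qquad X_V(r)=\sum_{i\in V}x_i(r)\quad\text{for } V\subseteq N.
\]
In round $r$ the rule elects a new candidate $c$ and splits one unit of additional load, in nonnegative parts, among the voters in $N(c)$. The candidate and the split are chosen to make $M_r$ as small as possible. All our statements hold for every way of breaking ties.

Loads never decrease, so $M_0\le M_1\le\dots\le M_k$. The final loads add up to $k$, so $M_k\ge \frac kn$.

\subsection{Proportionality Degree}

Let $\ell$ be a positive integer. A group $V\subseteq N$ is \emph{$\ell$-large} if $|V|\ge\ell\cdot\frac nk$. Its \emph{average satisfaction} with a committee $W$ is $\sat_V(W)=\frac1{|V|}\sum_{i\in V}|W\cap A(i)|$.

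\begin{definition}[Skowron~\cite{Sko21}]\label{def:degree}
A number $g$ is a \emph{guarantee} of a rule for $(\ell,k)$ if, in every election, every winning committee $W$ of size $k$ and every $\ell$-large group $V$ satisfy
\[
\Big|\bigcap_{i\in V}A(i)\Big|\ge g\quad\Longrightarrow\quad\sat_V(W)\ge g .
\]
Let $d(\ell,k)$ be the supremum of these guarantees. The \emph{proportionality degree} of the rule is $d(\ell)=\inf_k d(\ell,k)$.
\end{definition}

Average satisfaction was introduced as a measure of proportionality by S\'anchez-Fern\'andez et al.~\cite{SEL17}, and Aziz et al.~\cite{AEH18} proved the guarantee $\ell-1$ for Proportional Approval Voting. For Phragm\'{e}n's rule, a first bound, which deteriorates with $k$, was given by Skowron et al.~\cite{SLB17}. The closest work to ours is~\cite{Sko21}, which shows that $\frac{\ell-1}{2}\le\dphr(\ell)\le\frac\ell2$.

The potential function of~\cite{Sko21} has since been reused or adapted for dynamic rankings~\cite{IB21}, matroid constraints~\cite{MPS23} and additive utilities~\cite{Sko26}. The bound has also been extended to participatory budgeting~\cite{FGK26}. We are not aware of an earlier proof that avoids a quadratic potential, or of an earlier determination of $\dphr$. Table~\ref{tab:summary} compares the results.

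\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Source} & \textbf{Result} & \textbf{Method}\\
\midrule
\cite[Theorem 2]{Sko21} & $\dphr(\ell)\ge\frac{\ell-1}{2}$ & virtual money, potential function\\[2pt]
\cite[Corollary 1]{Sko21} & $\dphr(\ell)\le\frac{\ell}{2}$ & cyclic construction\\
\midrule
Theorem~\ref{thm:main} & $\dphr(\ell)\ge\frac{\ell-1}{2}$ & telescoping sum\\[2pt]
Proposition~\ref{prop:exact}, Corollary~\ref{cor:values} & $\dphr(\ell)=\frac{\ell}{2}-\frac13+o(1)$ & renewal equation\\
\bottomrule
\end{tabular}
\caption{Estimates of the proportionality degree of Phragm\'{e}n's Sequential Rule.}
\label{tab:summary}
\end{table}

\section{Proportionality Degree of Phragm\'{e}n's Sequential Rule}\label{sec:main}

We start from a standard property of the rule (see~\cite{BFJL24,Jan16}), which we prove for completeness. It corresponds to the observation in~\cite{Sko21} that a group cannot save more than the price of a candidate whom all its members want.

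\begin{lemma}\label{lem:level}
If all voters in a nonempty set $V$ approve a candidate $c$ who has not been elected before round $r$, then $|V|\cdot M_r\le 1+X_V(r-1)$.
\end{lemma}
\begin{proof}
Let $h=(1+X_V(r-1))/|V|$. Then $M_{r-1}\le h$. This is clear for $r=1$, and for $r>1$ it follows by induction, since $X_V(r-2)\le X_V(r-1)$. So the rule could elect $c$ and raise the load of every voter in $V$ to $h$. This uses exactly one unit and leaves nobody above $h$. Hence $M_r\le h$.
\end{proof}

\begin{theorem}[Skowron~\cite{Sko21}]\label{thm:main}
For all $\ell$ and $k$, the number $\frac{\ell-1}{2}$ is a guarantee of Phragm\'{e}n's Sequential Rule. Thus $\dphr(\ell)\ge\frac{\ell-1}{2}$.
\end{theorem}
\begin{proof}
Let $W$ be a winning committee, and let $V$ be an $\ell$-large group of $s$ voters with at least $\frac{\ell-1}{2}$ commonly approved candidates. If $W$ contains all these candidates, we are done. Otherwise Lemma~\ref{lem:level} applies to $V$ in every round.

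We make a list. In round $r$, each member of $V$ who approves the elected candidate appends one entry with value $M_r$. The values are $t_1\le t_2\le\dots\le t_u$, where $u=s\cdot\sat_V(W)$. Put $t_j=0$ for $j\le0$, and let
\[
S_j=t_j+t_{j-1}+\dots+t_{j-s+1}.
\]
A voter's load is at most the value of her latest entry, and is zero if she has none. Different voters own different entries, and the list is sorted. So, as long as at most $j$ entries have been made, the total load of $V$ is at most $S_j$. Applying Lemma~\ref{lem:level} to the round of the $j$-th entry, and then to the last round, we get
\begin{align}
s\,t_j&\le 1+S_{j-1}\qquad\text{for } j=1,\dots,u, \label{eq:step}\\
\ell\le s\cdot\tfrac kn\le s\,M_k&\le 1+S_u. \label{eq:end}
\end{align}
Inequality~\eqref{eq:step} says that $\sum_{a=1}^s(t_j-t_{j-a})\le1$. We add it up over $j$. For fixed $a$ the sum telescopes to the $a$ largest of the $s$ terms of $S_u$, which make up at least $\frac as S_u$. Therefore
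\[
u\;\ge\;\sum_{a=1}^s\sum_{j=1}^u(t_j-t_{j-a})
\;=\;\sum_{a=1}^s(t_u+\dots+t_{u-a+1})
\;\ge\;\sum_{a=1}^s\frac as\,S_u
\;=\;\frac{s+1}{2}\,S_u .
\]
By~\eqref{eq:end} we have $S_u\ge\ell-1$, and so $\sat_V(W)=\frac us\ge\frac{s+1}{s}\cdot\frac{\ell-1}{2}\ge\frac{\ell-1}{2}$.
\end{proof}

The proof retains the extra factor $\frac{s+1}{s}$ that is implicit in the calculation of~\cite{Sko21}. It also shows where the factor $\frac12$ comes from: it is the limit of $(1+2+\dots+s)/s^2$.

\section{The Exact Proportionality Degree}\label{sec:exact}

We now solve the recurrence~\eqref{eq:step} instead of summing it. Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and define
\[
\tau(y)=\sum_{p\ge0}\Pr[U_1+\dots+U_p\le y].
\]
Then $\tau(y)=0$ for $y<0$. For $y\ge0$, the value $\tau(y)$ is the expected number of draws needed for the sum to exceed $y$. On $[0,\infty)$ the $p$-th term is continuous, nondecreasing, and at most $y^p/p!$, with equality for $y\le1$. It increases strictly to $1$ on $[0,p]$. Hence $\tau$ is an increasing bijection from $[0,\infty)$ to $[1,\infty)$, and $\tau(y)=e^y$ on $[0,1]$.

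Conditioning on $U_1$ gives $\tau(y)=1+\int_{y-1}^y\tau(z)\,dz$ for $y\ge0$. As $\tau$ is nondecreasing, this integral lies between its left and right Riemann sums with $s$ steps, and these differ by at most $\tau(y)/s$. Thus, for every $y\geq 0$ and every positive integer $s$,
\begin{equation}\label{eq:riemann}
\tau(y)-\frac{\tau(y)}{s}\;\le\;1+\frac1s\sum_{a=1}^s\tau\Big(y-\frac as\Big)\;\le\;\tau(y).
\end{equation}

In the upper bound below the members of the group gain representatives in cyclic order. This idea comes from~\cite[Proposition~1]{Sko21}. We choose the timing differently, so that~\eqref{eq:step} is nearly tight from the first entry on.

\begin{proposition}\label{prop:exact}
For every positive integer $\ell$ we have $\dphr(\ell)=\tau^{-1}(\ell)$.
\end{proposition}
\begin{proof}
\emph{Lower bound.} Let $V$ be an $\ell$-large group with at least $\tau^{-1}(\ell)$ commonly approved candidates. As before, we may assume that one of them is not elected, and we use the notation of the previous proof. We show by induction that $1+S_j\le\tau(j/s)$ for $j=0,\dots,u$. For every $p\le j$ we have $t_p\le\frac1s\tau(\frac{p-1}{s})$. Indeed, both sides vanish if $p\le0$, and otherwise this follows from~\eqref{eq:step} and the induction hypothesis. By~\eqref{eq:riemann},
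\[
1+S_j\le1+\frac1s\sum_{a=1}^s\tau\Big(\frac{j-a}{s}\Big)\le\tau\Big(\frac js\Big).
\]
Now~\eqref{eq:end} gives $\ell\le\tau(u/s)$, that is, $\sat_V(W)\ge\tau^{-1}(\ell)$.

\smallskip
\emph{Upper bound.} Fix a rational $y>\tau^{-1}(\ell)$, let $T=\tau(y)$, and pick $\theta<1$ with $\theta T>\ell$. Choose $s$ such that $u=sy$ is an integer and $\theta+(T+2T^2)/s<1$. Write $\sigma_j=\theta\,\tau(j/s)$ for all integers $j$. The election has three kinds of candidates:
\begin{itemize}
\item The candidates in a set $D$, of arbitrary size, are approved exactly by the group $V=\{v_0,\dots,v_{s-1}\}$.
\item For $j=0,\dots,u-1$, candidate $b_j$ is approved by $v_{j\bmod s}$ and by $n_j=\lceil s/\sigma_j\rceil$ \emph{helpers}, who approve nobody else.
\item The remaining voters form a set $B$. They all approve the same $k$ further candidates, and nobody else.
\end{itemize}
We let $n$ be a multiple of $s$ and set $k=\ell n/s$, so that $V$ is $\ell$-large. Since $n-|B|$ does not depend on $n$, we can take $n$ so large that $\ell n/|B|\le\theta T$. One of the candidates of $B$ is available in every round $r$, and $X_B(r-1)\le k-1$. So Lemma~\ref{lem:level} gives $sM_r\le sk/|B|\le\theta T=\sigma_u$.

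We also need the following fact. If $c$ is elected in round $r$, then Lemma~\ref{lem:level} gives $|N(c)|\cdot M_r\le X_{N(c)}(r)$. Hence every supporter of $c$ ends that round with load $M_r$, and this load is at least $1/|N(c)|$.

Suppose that a member of $D$ is elected in round $r$. Its load goes to $V$, so $sM_r\ge1+X_V(r-1)$. Let $J\in\{0,\dots,u\}$ be the least index with $sM_r\le\sigma_J$. For $0\le j<J$ we have $M_r>\sigma_j/s\ge1/n_j$. Thus $b_j$ was elected before round $r$, as otherwise its helpers, who would still have no load, would contradict Lemma~\ref{lem:level}. Consequently,
\[
s\cdot x_{v_{j\bmod s}}(r-1)\;\ge\;\frac{s}{n_j+1}\;\ge\;\frac{\sigma_j}{1+2\sigma_j/s}\;\ge\;\sigma_j-\frac{2T^2}{s}.
\]
The inequality between the outer terms also holds for $j<0$, where $\sigma_j=0$. The indices $J-1,\dots,J-s$ run through all members of $V$, so~\eqref{eq:riemann} yields
\[
X_V(r-1)\;\ge\;\frac1s\sum_{a=1}^s\sigma_{J-a}-\frac{2T^2}{s}
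\;\ge\;\sigma_J-\theta-\frac{T+2T^2}{s}
\;>\;\sigma_J-1\;\ge\;sM_r-1,
\]
a contradiction.

No member of $D$ is elected, and therefore $\sat_V(W)\le u/s=y$. As $D$ can be arbitrarily large, no $g>y$ is a guarantee for $(\ell,k)$. Letting $y$ decrease to $\tau^{-1}(\ell)$ finishes the proof.
\end{proof}

To evaluate $\tau^{-1}$ we use a classical result of renewal theory~\cite[Section~XI.3]{Fel71}. For independent copies of a positive, non-arithmetic random variable with mean $\mu$ and finite variance $v$, the function $\tau$ defined as above satisfies $\tau(y)\ge y/\mu$ and $\tau(y)-y/\mu\to(v+\mu^2)/(2\mu^2)$ as $y\to\infty$. In our case $\mu=\frac12$ and $v=\frac1{12}$, so $\tau(y)\ge2y$ and $\tau(y)=2y+\frac23+o(1)$. Together with $\tau(y)=e^y$ on $[0,1]$, this gives the following.

\begin{corollary}\label{cor:values}
We have $\dphr(1)=0$, $\dphr(2)=\ln2$, and $\dphr(\ell)\le\frac\ell2$ for all $\ell$. Moreover, $\dphr(\ell)=\frac\ell2-\frac13+o(1)$ as $\ell\to\infty$.
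\end{corollary}

\section{Conclusion}

The guarantee $\frac{\ell-1}{2}$ for Phragm\'{e}n's Sequential Rule follows from summing one family of linear inequalities. Solving these inequalities gives the exact proportionality degree, which for large $\ell$ exceeds that guarantee by about $\frac16$.

We leave two questions open. First, our hard elections use committees that are much larger than $\ell$. What is the exact value of $\dphr(\ell,k)$ for a given $k$? Second, our list gives the same weight to every representative. Is there a weighted version that shortens the analysis of the extension to additive utilities~\cite{Sko26}?

\end{document}
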